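\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\mathbf s}
\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal remainder formulae for the Box Spline]{Optimal remainder formulae for the convolution with the Box Spline}
\author{Claude}
\date{Autonomous unpublished manuscript}

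\begin{abstract}
Vergne expressed the difference between the semi-discrete and the continuous convolution with a Box Spline by means of products of directional derivatives, one for each proper subspace spanned by directions. We remove the hypothesis that the directions lie in the lattice, and we reduce the formula to the cocircuits. We then determine all the families of such products for which a formula exists and, for each family, the exact singularity of the best kernels. This gives the whole range of local $L^p$ estimates, endpoints included.
\end{abstract}

\maketitle

\section{Box Splines with real directions}

We work in a real vector space $V$ of dimension $n\geq1$. We fix a lattice $\Lambda\subset V$ and normalize volumes so that $V/\Lambda$ has volume $1$. Locally integrable functions are then distributions. We write $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$.

Let $X=[a_1,\ldots,a_N]$ be a sequence of non zero vectors which generates $V$. \emph{We do not assume that the $a_i$ lie in $\Lambda$, nor that they are rational.} For a subsequence $Y$ of $X$, the Box Spline $B(Y)$ is the image of the Lebesgue measure of $[0,1]^Y$ by the map $t\mapsto\sum_{a\in Y}t_aa$. Its support is the zonotope $Z(Y)$. We put $Z=Z(X)$. The measure $B(X)$ has a bounded density, which is continuous and positive in the interior of $Z$.

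For a smooth function $f$, the semi-discrete convolution is $B(X)*_df=B(X)*(f\delta_\Lambda)$ and the continuous one is $B(X)*_cf=B(X)*f$. We study
$$Ef=B(X)*_df-B(X)*_cf .$$
Call $v\in V$ \emph{regular} if $v-\Lambda$ does not meet the boundary of $Z$. The regular points form an open set of full measure. On this set $Ef$ is continuous, and
\begin{equation}\label{eq:mu}
Ef(v)=\int_Zf(v-x)\,d\mu_v(x),\qquad \mu_v=\sum_{\lambda\in\Lambda}B(X)(v-\lambda)\,\delta_{v-\lambda}-B(X).
\end{equation}
The total variation $\|\mu_v\|$ is bounded independently of $v$.

Let $\partial_a$ be the derivative along $a$, and $\nabla_af(v)=f(v)-f(v-a)$. Let $\partial_Y$ and $\nabla_Y$ be the products of these operators over $a\in Y$. For a distribution $W$, we set
$$T_Y(W,f)=\sum_{I\sqcup J=Y}(-1)^{|I|}\,B(X\setminus J)*(W\,\partial_I\nabla_Jf).$$
Since $\partial_I\nabla_Jf=B(J)*\partial_Yf$, this depends on $f$ only through $\partial_Yf$.

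A subspace $\s$ is \emph{admissible} if it is generated by elements of $X$. We write $X\setminus\s$ for the subsequence of the elements which are not in $\s$. A \emph{cocircuit} is a subsequence $X\setminus H$, with $H$ an admissible hyperplane. For $X\subset\Lambda$, Vergne \cite{V} proved that
\begin{equation}\label{eq:vergne}
Ef=\sum_{\s\neq V}T_{X\setminus\s}\big(W(X/\s),f\big),
\end{equation}
where $\s$ runs over the admissible subspaces and $W(X/\s)$ is a multiple Bernoulli series, a bounded periodic function. Boysal and Vergne \cite{BV} gave an Euler--MacLaurin formula of the same kind.

Formula \eqref{eq:vergne} uses derivatives of order up to $N$. Yet the polynomials killed by $E$ are described by the cocircuits alone \cite{BH,DM}, and Ron and Sivakumar \cite{RS} extended this description to real directions. Cocircuits also govern the leading term of the error of the orthogonal projection on splines, for unimodular $X$ \cite{BD}. So we ask which derivatives a remainder formula really needs, and what it costs to drop the others.

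Theorem \ref{th:explicit} gives an explicit formula for every real $X$. When $X\subset\Lambda$ it has one term for each cocircuit, but its coefficients are in general measures. Our main result is Theorem \ref{th:main}. It applies to any family $\CF$ of subsequences of $X$, and decides whether there is a formula
\begin{equation}\label{eq:kernel}
Ef(v)=\sum_{Y\in\CF}\int_ZK_Y(v,x)\,(\partial_Yf)(v-x)\,dx
\end{equation}
with integrable kernels. When there is one, it gives the singularity of the best kernels in terms of two combinatorial invariants $\theta,\kappa$ of $\CF$. The kernels can be taken bounded exactly when $\theta\geq1$. For $\theta<1$, the optimal order of their integral over a set of volume $t$ is $t^\theta|\log t|^{(\kappa-1)(1-\theta)}$. When $X\subset\Lambda$, the same holds for formulae of the shape \eqref{eq:vergne}.

Below, $C$ and $c$ denote positive constants which depend only on the data fixed in each statement.

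\section{Bernoulli measures}

Let $\Gamma\subset V^*$ be the dual lattice, and $\chi_\gamma(v)=e^{2i\pi\la v,\gamma\ra}$. For $\gamma\in\Gamma$, consider the subsequence
$$X_\gamma=[\,a\in X\,;\ \la a,\gamma\ra\in\Z\setminus\{0\}\,].$$
Let $\CC$ be the family of the minimal subsequences among the $X_\gamma$, $\gamma\neq0$. It may consist of the empty sequence. If $X\subset\Lambda$, then $X_\gamma=X\setminus\gamma^\perp$, so $\CC$ is the family of cocircuits.

Choose an order on $\CC$. Let $\Gamma_Y$ be the set of the $\gamma\neq0$ for which $Y$ is the first member of $\CC$ contained in $X_\gamma$. Define
$$W_Y=\sum_{\gamma\in\Gamma_Y}\frac{\chi_\gamma}{\prod_{a\in Y}2i\pi\la a,\gamma\ra}.$$

\begin{lemma}\label{le:W}
The distribution $W_Y$ is a measure, invariant under translation by $\Lambda$ and by every $a\in Y$. Moreover $\delta_\Lambda-1=\sum_{Y\in\CC}\partial_YW_Y$.
\end{lemma}

\begin{proof}
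The invariance is clear. The identity is the Poisson formula, because the $\Gamma_Y$ partition $\Gamma\setminus\{0\}$.

The indicator of a subgroup of $\Gamma$ is the Fourier transform of the Haar measure of a closed subgroup of $V/\Lambda$. The set $\Gamma_Y$ is a Boolean combination of subgroups, so $\sum_{\gamma\in\Gamma_Y}\chi_\gamma$ is a measure. Now $\int_0^1(\frac12-t)e^{-2i\pi kt}dt=1/(2i\pi k)$ for $k\in\Z\setminus\{0\}$. Hence $W_Y$ is the convolution of this measure with the images of $(\frac12-t)\,dt$, $0\leq t\leq 1$, by the maps $t\mapsto ta$, $a\in Y$.
\end{proof}

The next lemma is the integration by parts of \cite{V}. It does not need a lattice.

\begin{lemma}\label{le:parts}
If the distribution $W$ is invariant under translation by every $a\in Y$, then $B(X)*(f\,\partial_YW)=T_Y(W,f)$.
\end{lemma}

\begin{proof}
Let $W'$ be invariant under translation by $a$. We have $f\partial_aW'=\partial_a(fW')-W'\partial_af$, and convolution with $B([a])$ turns $\partial_a$ into $\nabla_a$. Thus
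$$B([a])*(f\partial_aW')=W'\nabla_af-B([a])*(W'\partial_af).$$
The derivatives of $W$ have the same invariance as $W$. So we may apply this identity to the elements of $Y$ in turn, and then convolve with $B(X\setminus Y)$.
\end{proof}

As $Ef=B(X)*(f(\delta_\Lambda-1))$, the two lemmas give our first formula.

\begin{theorem}\label{th:explicit}
For every real sequence $X$ and every smooth function $f$,
$$B(X)*_df-B(X)*_cf=\sum_{Y\in\CC}\ \sum_{I\sqcup J=Y}(-1)^{|I|}\,B(X\setminus J)*(W_Y\,\partial_I\nabla_Jf).$$
\end{theorem}

\begin{example}
Let $\Lambda=\Z^2$ and $X=[e_1,b]$, with $b=\sqrt2\,e_1+e_2$. Then $\CC=\{[e_1],[b]\}$. With $\beta(t)=\frac12-t+\lfloor t\rfloor$, we find $W_{[e_1]}=\beta(v_1)\delta_\Z(v_2)$ and $W_{[b]}=\beta(v_2)$.
\end{example}

For a family $\CF$ of subsequences, let $D(\CF)$ be the space of polynomials killed by all the $\partial_Y$, $Y\in\CF$. We shall need the following known fact.

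\begin{corollary}[Ron--Sivakumar]\label{co:RS}
A polynomial $P$ satisfies $EP=0$ if and only if $P\in D(\CC)$.
\end{corollary}

\begin{proof}
One direction follows from the theorem. Conversely, $EP=\sum_{\gamma\neq0}B(X)*(\chi_\gamma P)$, and the term of index $\gamma$ has its Fourier transform supported at $\gamma$. So if $EP=0$, every term vanishes. This term is
$$\chi_\gamma\prod_{a\in X}\Big(\int_0^1e^{-t(2i\pi\la a,\gamma\ra+\partial_a)}dt\Big)P .$$
The factor of index $a$ is a power series in $\partial_a$. It has order $1$ if $a\in X_\gamma$, and order $0$ otherwise. Hence $\partial_{X_\gamma}P=0$.
\end{proof}

\section{Weighted flags}

We fix a family $\CF$ of subsequences of $X$. We say that $\CF$ is \emph{complete} if $D(\CF)\subset D(\CC)$.

A \emph{flag} is a chain $\Phi=(\s_0\subset\s_1\subset\cdots\subset\s_r=V)$ of admissible subspaces, with $r\geq1$ and $\dim\s_i/\s_{i-1}=1$. We do not require $\s_0=0$. A \emph{weight} on $\Phi$ is a vector $w\in\R^r$ with $0\leq w_1\leq\cdots\leq w_r$. For $Y\subset X\setminus\s_0$, put
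$$|w|=\sum_{i=1}^rw_i,\qquad w(Y)=\sum_{i=1}^rw_i\,|Y\cap(\s_i\setminus\s_{i-1})| .$$
Let $\CF_\Phi$ be the set of the members of $\CF$ which do not meet $\s_0$. Let $m(w)=\max_{Y\in\CF_\Phi}w(Y)$, with $m(w)=0$ if $\CF_\Phi$ is empty.

\begin{definition}
The \emph{exponent} $\theta=\theta(\CF)$ is the minimum of $m(w)/|w|$, over all flags and all non zero weights. The \emph{critical cone} of a flag is the convex polyhedral cone of the weights with $m(w)\leq\theta|w|$. The \emph{multiplicity} $\kappa=\kappa(\CF)\geq1$ is the largest dimension of a critical cone.
\end{definition}

Both invariants are computed by finitely many linear programs, which depend only on $\CF$ and on the matroid of $X$. For $\theta>0$ and $0<t\leq1$, we put
$$\omega(t)=\begin{cases}t^\theta\,\big(\log(e/t)\big)^{(\kappa-1)(1-\theta)}&\text{if }\theta<1,\\ t&\text{if }\theta\geq1.\end{cases}$$

\begin{lemma}\label{le:positive}
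We have $\theta>0$ if and only if each admissible hyperplane is disjoint from some non empty member of $\CF$. This holds if $\CF$ is complete and its members are non empty. If $X\subset\Lambda$, then $\CF$ is complete if and only if each cocircuit contains a member of $\CF$.
\end{lemma}

\begin{proof}
If $Y\neq\emptyset$ does not meet $\s_{r-1}$, then $w(Y)\geq w_r\geq|w|/n$. The converse follows by considering the flags $(H\subset V)$.

Suppose that all the members of $\CF$ meet the admissible hyperplane $H=\ker u$. Then $u^k\in D(\CF)$ for all $k$. By Minkowski's theorem, some non zero $\gamma\in\Gamma$ satisfies $|\la a,\gamma\ra|<1$ for all $a\in X\cap H$. Then $X_\gamma$ does not meet $H$, so $\partial_{X_\gamma}u^k\neq0$ for large $k$. Thus $\CF$ is not complete. This proves the second assertion and one direction of the third. The other direction is clear.
\end{proof}

\begin{example}\label{ex:theta}
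The family used in \eqref{eq:vergne} has $\theta\geq1$, because $w(X\setminus\s_0)\geq|w|$. Now let $\CF$ be the family of cocircuits.

$\bullet$ If each cocircuit has at least $d$ elements, then $w(X\setminus\s_{r-1})\geq dw_r$, so $\theta\geq d/n$.

$\bullet$ If any $n$ elements of $X$ form a basis, then $m(w)=(N-n+1)w_r$. So $\theta=(N-n+1)/n$ and $\kappa=1$.

$\bullet$ If $X$ consists of the basis vectors $e_i$, repeated $k_i$ times, then $1/\theta=\sum_i1/k_i$ and $\kappa=1$.

$\bullet$ Let $X=[e_1,e_1,e_2,e_2,e_1+e_2,e_3]$. Write $|w|=w'+w''$, where $w''$ is the weight of $e_3$ (zero if $e_3\in\s_0$). Inspection of the three cocircuits contained in $\R e_1+\R e_2$ gives $m(w)\geq\max(2w',w'')\geq\frac23|w|$, and equality forces $w''=2w'$. On the flag $0\subset\R e_1\subset\R e_1+\R e_2\subset V$, equality holds when $w_1\leq w_2\leq2w_1$ and $w_3=2(w_1+w_2)$. So $\theta=2/3$ and $\kappa=2$: the logarithm in $\omega$ does occur.
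\end{example}

\begin{lemma}\label{le:count}
For each flag and each integer $k\geq1$, the sum of $2^{-m(w)}$ over the integral weights with $|w|=k$ is at most $Ck^{\kappa-1}2^{-\theta k}$.
\end{lemma}

\begin{proof}
The function $d(w)=m(w)-\theta|w|$ is non negative, and its zero set is the critical cone $\mathfrak c$. Divide the cone of weights into simplicial cones on which $d$ is linear. Expand $w$ on the generators of one of them, and delete the generators where $d>0$. This gives a point $w'\in\mathfrak c$ at distance at most $Cd(w)$ from $w$.

Let $|w|=k$ and $d(w)\leq j$, with $j\geq1$. If $w'=0$, then $w$ is within $Cj$ of $0$. Otherwise $w$ is within $Cj$ of $kw'/|w'|$, a point of the section of $\mathfrak c$ at height $k$. This section is covered by $Ck^{\kappa-1}$ unit balls. So there are at most $Cj^rk^{\kappa-1}$ such integral weights. We conclude by summing over the ranges $j-1\leq d(w)<j$.
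\end{proof}

The last lemma of this section is the usual argument of Bramble--Hilbert type, with the Nullstellensatz used as in \cite{DS}.

\begin{lemma}\label{le:division}
Assume $\theta>0$. Then the polynomials of $D(\CF)$ have degree less than some integer $L$. Let $A$ be compact and convex, and let $\nu$ be a measure on $A$ which annihilates $D(\CF)$. Then $\nu=\sum_{Y\in\CF}\partial_Y\nu_Y$, where each $\nu_Y$ is a sum of derivatives of order at most $L$ of measures on $A$, of total mass at most $C\|\nu\|$.
\end{lemma}

\begin{proof}
Let $\CI$ be the homogeneous ideal generated by the $\partial_Y$, $Y\in\CF$. The elements of $X$ killed by a non zero complex linear form lie in an admissible hyperplane. So, by Lemma \ref{le:positive}, the only zero of $\CI$ is the origin. Hence $\CI$ contains all the $\partial^\beta$ of some order $L$.

Taylor's formula at a point $x_0\in A$, with integral remainder, gives
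$$\nu=q(\partial)\delta_{x_0}+\sum_{|\beta|=L}\partial^\beta\nu_\beta .$$
Here $\deg q<L$, the $\nu_\beta$ are measures on $A$, and the coefficients of $q$ and the masses of the $\nu_\beta$ are at most $C\|\nu\|$. The distribution $q(\partial)\delta_{x_0}$ annihilates $D(\CF)$, which is the orthogonal of $\CI\delta_{x_0}$. By duality in degrees less than $L$, we get $q(\partial)\in\CI$. It remains to express $q(\partial)$, linearly in $q$, and the $\partial^\beta$ in terms of the generators of $\CI$.
\end{proof}

\section{A decomposition of the $\delta$ distribution}

Formula \eqref{eq:vergne} comes from sorting the frequencies by the subspace $\s$ on which they vanish. We need a finer sorting, by weighted flags. We also arrange that the pieces have almost disjoint supports in $V$; this is what gives the endpoint results. Reproducing formulae with supports in a cone are a known tool \cite{BIN,Ry}, and the use of $\eta*\eta$ below is borrowed from \cite{Ry}. Here we iterate such a formula along all the flags.

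\begin{proposition}\label{pr:dec}
Let $\epsilon>0$. There are a test function $\varphi$ of integral $1$, supported in the interior of $\epsilon Z$, and test functions $\Theta_{\Phi,w}$ supported in $\epsilon Z$, indexed by the flags and their integral weights, such that
\begin{equation}\label{eq:dec}
\delta_0=\varphi+\sum_{\Phi,w}2^{-w(X\setminus\s_0)}\,\partial_{X\setminus\s_0}\Theta_{\Phi,w}.
\end{equation}
The series is summed by increasing $w_r$. Moreover:
\begin{enumerate}
\item[(i)] $|\partial_I\Theta_{\Phi,w}|\leq C2^{|w|+w(I)}$ for every $I\subset X\setminus\s_0$;
\item[(ii)] the support of $\Theta_{\Phi,w}$ has volume at most $C2^{-|w|}$;
\item[(iii)] no point belongs to more than $C$ of these supports.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\nu_{(k)}$ for the direct image of a distribution $\nu$ by $x\mapsto2^{-k}x$. Then $(\partial_a\nu)_{(k)}=2^{-k}\partial_a\nu_{(k)}$.

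\emph{One step.} Let $\s\neq0$ be admissible. Let $H$ run over the admissible hyperplanes of $\s$, and put $X_{\s,H}=X\cap(\s\setminus H)$. Lemma \ref{le:division} applies in $\s$ to the family of the $X_{\s,H}$, and provides an integer $L$.

Choose a closed ball $A_0$ of $\s$, in the relative interior of $\frac{\epsilon}{2(n+1)}Z(X\cap\s)$, which meets no $H$. The convex hull $A$ of $A_0\cup\frac12A_0$ meets no $H$ either. Choose a smooth density $\eta$ on $\s$, supported in $A_0$, such that $\eta-\delta_0$ annihilates the polynomials of degree less than $L$. This is possible because the monomials are linearly independent on $A_0$.

Put $\varphi^\s=\eta*\eta$. Then $\eta_{(1)}-\eta$ and $\delta_0-\varphi^\s$ annihilate the same polynomials, and Lemma \ref{le:division} gives
\begin{gather*}
\varphi^\s_{(1)}-\varphi^\s=(\eta_{(1)}-\eta)*(\eta_{(1)}+\eta)=\sum_H\partial_{X_{\s,H}}\psi^{\s,H},\\
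\delta_0-\varphi^\s=\sum_H\partial_{X_{\s,H}}\tau^{\s,H}.
\end{gather*}
Here $\psi^{\s,H}$ is a smooth density on $\s$, supported in $2A$, hence \emph{away from $H$}. The distribution $\tau^{\s,H}$ on $\s$ is supported in the convex hull of $\{0\}\cup2A$. By telescoping, for every integer $j\geq0$,
\begin{equation}\label{eq:step}
\delta_0=\varphi^\s+\sum_H\partial_{X_{\s,H}}\Big(\sum_{0\leq k<j}2^{-k|X_{\s,H}|}\psi^{\s,H}_{(k)}+2^{-j|X_{\s,H}|}\tau^{\s,H}_{(j)}\Big).
\end{equation}
This also holds for $j=\infty$, without the last term. For $\s=0$, we put $\varphi^\s=\delta_0$.

\emph{Iteration.} Start from \eqref{eq:step} with $\s=V$ and $j=\infty$. Convolve the term of hyperplane $H$ and scale $k$ with $\delta_0$, expanded by \eqref{eq:step} with $\s=H$ and $j=k$. Continue in this way, and stop each time a factor $\varphi^\s$ is chosen. Each initial term produces finitely many terms. We obtain \eqref{eq:dec}, with $\varphi=\varphi^V$ and
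$$\Theta_{\Phi,w}=\varphi^{\s_0}*\xi_1*\cdots*\xi_r,\qquad \xi_i=\begin{cases}\psi^{\s_i,\s_{i-1}}_{(w_i)}&\text{if }w_i<w_{i+1},\\[2pt] \tau^{\s_i,\s_{i-1}}_{(w_i)}&\text{if }w_i=w_{i+1},\end{cases}$$
where $w_{r+1}=\infty$. There are at most $n+1$ factors, each supported in $\frac\epsilon{n+1}Z$, and $\xi_r$ is smooth on $V$.

\emph{Estimates.} Take linear coordinates $x=(x_0,x_1,\ldots,x_r)$, with $x_0\in\s_0$ and $\s_i=\{x_{i+1}=\cdots=x_r=0\}$. In $\partial_I\Theta_{\Phi,w}$, let $\partial_a$ act on $\xi_i$ when $a\in\s_i\setminus\s_{i-1}$. This produces the factor $2^{w(I)}$, and replaces the $\psi$ and $\tau$ by derivatives along the spaces which carry them.

Cut $\{1,\ldots,r\}$ into the maximal intervals on which $w$ is constant. If $i$ is the last index of an interval, then $\xi_i$ is of type $\psi$, and the other factors of the interval are carried by $\s_i$. So the convolution of the factors of the interval is $\nu_{(w_i)}$, where $\nu$ belongs to a fixed finite set of compactly supported smooth densities on $\s_i$. It is dominated by $C$ times the uniform probability on a cube of $\s_i$ of side $C2^{-w_i}$. Likewise $\varphi^{\s_0}$ is dominated by $C$ times the uniform probability on a fixed cube of $\s_0$. The convolution of these probabilities is a product measure. Its factor in $x_0$ has bounded density, and its factor in $x_l$ has density at most $C2^{w_l}$. This proves (i).

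A point of the support is of the form $x=y_0+\sum_i2^{-w_i}y_i$, with $y_i\in\s_i$ bounded. So $x_0$ is bounded and $|x_l|\leq C2^{-w_l}$ for $l\geq1$. This proves (ii).

If $w_l<w_{l+1}$, then $y_l$ stays away from $\s_{l-1}$, so $|x_l|\geq c2^{-w_l}-C2^{-w_{l+1}}$. Hence, for a suitable $C'$ and each $l$,
$$\text{either}\quad w_{l+1}-w_l\leq C',\quad\text{or}\quad \tfrac c2\,2^{-w_l}\leq|x_l|\leq C2^{-w_l}.$$
For $l=r$ the second case holds. Given $x$ and $w_{l+1}$, this leaves a bounded number of values for $w_l$. Descending induction on $l$ proves (iii).
\end{proof}

Suppose that a member $Y=Y(\Phi,w)$ of $\CF_\Phi$ is chosen for each pair $(\Phi,w)$. Take $I=(X\setminus\s_0)\setminus Y$ in (i). We see that the corresponding term of \eqref{eq:dec} is $\partial_YG_{\Phi,w}$, with
\begin{equation}\label{eq:G}
|G_{\Phi,w}|\leq C2^{|w|-w(Y)},\qquad\supp G_{\Phi,w}\subset\supp\Theta_{\Phi,w}.
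\end{equation}
In particular $\|G_{\Phi,w}\|_{L^1}\leq C2^{-w(Y)}$. If these norms are summable, we group the terms according to $Y$ and obtain
\begin{equation}\label{eq:fund}
\delta_0=\varphi+\sum_{Y\in\CF}\partial_YG_Y,\qquad G_Y\in L^1(V),\quad\supp G_Y\subset\epsilon Z.
\end{equation}

We measure the singularities of an integrable function $K$, on $V$ or on $V/\Lambda$, by the translation invariant norms
$$M_t(K)=\sup\Big\{\int_A|K|\ ;\ \vol A\leq t\Big\},\qquad0<t\leq1 .$$
The function $K$ is bounded if and only if $M_t(K)=O(t)$. It is zero if $M_t(K)=o(t)$ as $t\to0$.

\begin{corollary}\label{co:fund}
If $\theta>0$, there is an identity \eqref{eq:fund} with $M_t(G_Y)\leq C\omega(t)$.
\end{corollary}

\begin{proof}
Choose $Y(\Phi,w)$ with $w(Y)=m(w)\geq\theta|w|$. The $L^1$ norms are then summable. If $\theta\geq1$, the $G_{\Phi,w}$ are uniformly bounded, so $G_Y$ is bounded by (iii).

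Let $\theta<1$ and $j\geq1$. By (iii), the terms with $|w|<j$ add up to at most $C2^{(1-\theta)j}$ at each point. By Lemma \ref{le:count}, the other terms have total $L^1$ norm at most $Cj^{\kappa-1}2^{-\theta j}$. So
$$M_t(G_Y)\leq Ct\,2^{(1-\theta)j}+Cj^{\kappa-1}2^{-\theta j}.$$
Take $2^j$ comparable to $t^{-1}(\log(e/t))^{\kappa-1}$.
\end{proof}

\section{The optimal formula}

\begin{theorem}\label{th:main}
Let $X$ be a real sequence generating $V$, and let $\CF$ be a family of subsequences of $X$.
\begin{enumerate}
\item[(a)] There are kernels $K_Y(v,\cdot)\in L^1(Z)$ such that \eqref{eq:kernel} holds for all smooth $f$ and all regular $v$ if and only if $\CF$ is complete and $\theta>0$.
\item[(b)] In this case the kernels can be chosen so that
$$M_t(K_Y(v,\cdot))\leq C\omega(t)\qquad(0<t\leq1),$$
with $C$ independent of $v$.
\item[(c)] This bound is optimal. For any choice of the kernels, and any regular $v$ such that $v-\Lambda$ meets $Z$,
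$$\limsup_{t\to0}\ \omega(t)^{-1}\sum_{Y\in\CF}M_t(K_Y(v,\cdot))>0 .$$
\item[(d)] If $X\subset\Lambda$, then \textup{(a)}, \textup{(b)}, \textup{(c)} also hold for the formula
\begin{equation}\label{eq:shape}
Ef=\sum_{Y\in\CF}\ \sum_{I\sqcup J=Y}(-1)^{|I|}\,B(X\setminus J)*(W_Y\,\partial_I\nabla_Jf),
\end{equation}
with unknown functions $W_Y\in L^1(V/\Lambda)$ in place of the kernels.
\end{enumerate}
\end{theorem}

Let us first describe the argument. By \eqref{eq:mu}, formula \eqref{eq:kernel} at a point $v$ is the equation $\mu_v=\sum_Y\partial_YK_Y(v,\cdot)$. To solve it, we convolve $\mu_v$ with \eqref{eq:fund}, after changing the signs of the vectors of $X$ so as to remain inside $Z$. For the lower bound, we test the equation near an atom of $\mu_v$, on boxes whose shapes run through a critical cone. These are the two propositions below.

\begin{proposition}\label{pr:upper}
Assume $\theta>0$. Every measure $\mu$ on $Z$ which annihilates $D(\CF)$ is a sum $\sum_{Y\in\CF}\partial_YK_Y$, with $K_Y$ supported in $Z$ and $M_t(K_Y)\leq C\|\mu\|\,\omega(t)$.
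\end{proposition}

\begin{proof}
For a choice of signs $\sigma$, let $X^\sigma=[\sigma_aa]_{a\in X}$. Let $Z_\sigma$ be the compact set of the $x$ such that $x+\frac12Z(X^\sigma)\subset Z$. These sets cover $Z$: if $x=\sum t_aa$, take $\sigma_a=1$ when $t_a\leq\frac12$, and $\sigma_a=-1$ otherwise. Write $\mu=\sum_\sigma\mu_\sigma$, with $\mu_\sigma$ carried by $Z_\sigma$ and $\sum\|\mu_\sigma\|=\|\mu\|$.

Changing signs does not affect the flags, and changes $\partial_Y$ at most by a sign. Corollary \ref{co:fund}, for $X^\sigma$ and $\epsilon=\frac12$, therefore gives $\delta_0=\varphi^\sigma+\sum_Y\partial_YG_Y^\sigma$. Hence
$$\mu=\rho+\sum_Y\partial_Y\Big(\sum_\sigma\mu_\sigma*G_Y^\sigma\Big),\qquad\rho=\sum_\sigma\mu_\sigma*\varphi^\sigma .$$
The functions $\mu_\sigma*G_Y^\sigma$ are supported in $Z$. They satisfy the required bound, since $M_t$ is a translation invariant norm.

The function $\rho$ is bounded by $C\|\mu\|$, and it annihilates $D(\CF)$. It is supported in a fixed compact convex subset $A$ of the interior of $Z$. Write $\rho=\sum_Y\partial_Y\nu_Y$ by Lemma \ref{le:division}. Now use \eqref{eq:fund} once more, with $\epsilon$ so small that $A+\epsilon Z\subset Z$. We get
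$$\rho=\rho*\varphi+\sum_Y\partial_Y(\rho*G_Y)=\sum_Y\partial_Y(\nu_Y*\varphi+\rho*G_Y).$$
The functions $\nu_Y*\varphi+\rho*G_Y$ are supported in $Z$ and bounded by $C\|\mu\|$. As $t\leq\omega(t)$, this finishes the proof.
\end{proof}

\begin{proposition}\label{pr:lower}
Let $\mu$ be the sum of a non zero positive measure with finite support and of a bounded function with compact support. Suppose that $\mu=\sum_{Y\in\CF}\partial_YK_Y$, where the $K_Y$ are integrable and compactly supported. Then $\theta>0$, and $\sum_YM_t(K_Y)$ is not $o(\omega(t))$ as $t\to0$.
\end{proposition}

\begin{proof}
We may assume that $\mu$ has an atom at $0$. Fix a bounded set $\Omega$ which contains all the supports, and a smooth function $h\geq0$ supported in $[-1,1]$, with $h(0)=1$. Given a flag $\Phi$, use the coordinates of Proposition \ref{pr:dec}. For a real weight $w$, put
$$h_w(x)=\prod_{i=1}^rh(2^{w_i}x_i),\qquad Q_w=\{x\in\Omega\,;\ |x_i|\leq2^{-w_i}\text{ for }1\leq i\leq r\}.$$
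Then $\vol Q_w\leq C2^{-|w|}$. If $Y$ meets $\s_0$, then $\partial_Yh_w=0$. If $a\in\s_i$, then $\partial_a$ does not differentiate $x_{i+1},\ldots,x_r$. As $w$ is non decreasing, we get $|\partial_Yh_w|\leq C2^{w(Y)}$ for $Y\in\CF_\Phi$. Finally $\la\mu,h_w\ra\geq2c-C2^{-|w|}$, by positivity. So, for $|w|$ large,
\begin{equation}\label{eq:test}
c\leq C\sum_{Y\in\CF_\Phi}2^{w(Y)}\int_{Q_w}|K_Y| .
\end{equation}

If $\theta=0$, some non zero weight has $m(w)=0$, and \eqref{eq:test} fails for its large multiples. So $\theta>0$. If $\theta\geq1$, the second assertion only says that the $K_Y$ are not all zero.

Let $0<\theta<1$ and $K=\sum_Y|K_Y|$. Suppose that $M_t(K)=o(\omega(t))$. Take a flag whose critical cone has dimension $\kappa$. For large $k$, choose in the section $|w|=k$ of this cone a set $S$ of points, at mutual distances at least $1$, with $|S|$ comparable to $k^{\kappa-1}$. Put $g=\sum_{w\in S}\mathbf 1_{Q_w}$. Summing \eqref{eq:test} over $S$ gives
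\begin{equation}\label{eq:sum}
\int Kg\geq c\,|S|\,2^{-\theta k}.
\end{equation}

Fix an integer $q>2/\theta$. For $w^1,\ldots,w^q\in S$ and each $l$, we have
$$\sum_i\max(w_i^1,\ldots,w_i^q)\geq k+\sum_i(w_i^l-w_i^1)_+=k+\tfrac12\|w^l-w^1\|_1 .$$
Averaging over $l$, we find
$$\vol(Q_{w^1}\cap\cdots\cap Q_{w^q})\leq C2^{-k}\prod_{l=2}^q2^{-\|w^l-w^1\|_1/(2q)} .$$
The points of $S$ are separated, so the sum over $w^2,\ldots,w^q$ is at most $C2^{-k}$. Hence $\int g^q\leq t$, where $t=C|S|2^{-k}$. It follows that $\vol\{g\geq j\}\leq tj^{-q}$.

We have $\omega(ut)\leq Cu^{\theta/2}\omega(t)$ for $0<u\leq1$. Therefore, as $k\to\infty$,
$$\int Kg=\sum_{j\geq1}\int_{\{g\geq j\}}K\leq o(1)\sum_{j\geq1}\omega(tj^{-q})=o(\omega(t)).$$
But $\omega(t)$ is comparable to $(|S|2^{-k})^\theta\,k^{(\kappa-1)(1-\theta)}$, that is, to $|S|2^{-\theta k}$. This contradicts \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
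Assume that $\CF$ is complete and that $\theta>0$. The space $D(\CF)$ is stable under $P\mapsto P(v-\cdot)$. So, by Corollary \ref{co:RS}, the measure $\mu_v$ annihilates $D(\CF)$ for every regular $v$. Proposition \ref{pr:upper} gives the kernels of (a), with the bound (b).

Conversely, \eqref{eq:kernel} implies that $E$ kills $D(\CF)$, so $\CF$ is complete by Corollary \ref{co:RS}. If $v$ is regular and $v-\Lambda$ meets $Z$, Proposition \ref{pr:lower} applies to $\mu_v$. This gives $\theta>0$ and (c).

We prove (d). Let $X\subset\Lambda$, let $\CF$ be complete, and let $\theta>0$. Summing the $\Lambda$-translates of the identity of Corollary \ref{co:fund}, we get
$$\delta_\Lambda-1=(\tilde\varphi-1)+\sum_Y\partial_Y\tilde G_Y,\qquad M_t(\tilde G_Y)\leq C\omega(t).$$
The periodic function $\tilde\varphi-1$ is smooth and has mean zero. By Lemma \ref{le:positive}, for each $\gamma\neq0$ we can choose $Y\in\CF$ contained in $X_\gamma$. Divide the Fourier coefficient of index $\gamma$ by $\prod_{a\in Y}2i\pi\la a,\gamma\ra$, which has modulus at least $1$. This writes $\tilde\varphi-1$ as a sum of derivatives $\partial_Y$ of smooth periodic functions. So $\delta_\Lambda-1=\sum_Y\partial_YW_Y$, with $W_Y$ periodic and $M_t(W_Y)\leq C\omega(t)$. Lemma \ref{le:parts} gives \eqref{eq:shape}.

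Conversely, assume \eqref{eq:shape}. Then $\CF$ is complete, as before. Take a test function $u\geq0$, and put $u_J(x)=\la B(X\setminus J),u(x+\cdot)\ra$. We choose $u$ so that $u_\emptyset(0)>0$. Pairing \eqref{eq:shape} with $u$, and using $\partial_I\nabla_Jf=B(J)*\partial_Yf$, we obtain
$$u_\emptyset\,(\delta_\Lambda-1)=\sum_Y\partial_YK_Y,\qquad K_Y=\sum_{J\subset Y}(-1)^{|J|}B(-J)*(u_JW_Y).$$
These $K_Y$ are compactly supported, and $M_t(K_Y)\leq CM_t(W_Y)$. We conclude by Proposition \ref{pr:lower}.
\end{proof}

Together with Lemma \ref{le:positive}, the theorem shows how far \eqref{eq:vergne} can be shortened.

\begin{corollary}
Let $X\subset\Lambda$. A subfamily of the sequences $X\setminus\s$, $\s\neq V$, admits a formula \eqref{eq:shape} with integrable coefficients if and only if it contains all the cocircuits. The coefficients can be taken bounded if and only if, in addition, its exponent is at least $1$. In particular, the cocircuits alone give a formula with bounded coefficients when each of them has at least $n$ elements.
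\end{corollary}

For instance, let $X$ be the system of positive roots of type $A_n$, in the root lattice. Formula \eqref{eq:vergne} has one term for each partition of $\{0,\ldots,n\}$ into at least two blocks. The $2^n-1$ partitions into two blocks suffice, and none of them can be omitted.

\begin{remark}
The optimal kernels are infinite sums of smooth functions. Unlike the coefficients of \eqref{eq:vergne}, they are not claimed to be piecewise polynomial. For $\theta<1$ they cannot be, since they are unbounded.
\end{remark}

\section{The range of $L^p$ estimates}

We end with the estimates of $Ef$ which hold for a given family. Each derivative may have its own exponent.

\begin{theorem}\label{th:Lp}
Let $1\leq p_Y<\infty$ for $Y\in\CF$. There is a constant $C$ such that
\begin{equation}\label{eq:Lp}
|Ef(v)|\leq C\sum_{Y\in\CF}\|\partial_Yf\|_{L^{p_Y}(v-Z)}
\end{equation}
for all smooth $f$ and all regular $v$ if and only if $\CF$ is complete and every flag $\Phi$ has at least one of the following properties.
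\begin{enumerate}
\item[(A)] For each weight $w\neq0$, some $Y\in\CF_\Phi$ has $p_Y\,w(Y)>|w|$.
\item[(B)] For each weight $w$, some $Y\in\CF_\Phi$ has $p_Y=1$ and $w(Y)\geq|w|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_Y'$ be the conjugate exponent. Assume the conditions; they imply $\theta>0$. For a flag with property (A), compactness and homogeneity allow us to choose $Y=Y(\Phi,w)$ with $w(Y)-|w|/p_Y\geq c|w|$. Then \eqref{eq:G} and Proposition \ref{pr:dec} (ii) give
$$\|G_{\Phi,w}\|_{L^{p_Y'}}\leq C2^{|w|/p_Y-w(Y)}\leq C2^{-c|w|},$$
which is summable. For the other flags, choose $Y$ as in (B). The corresponding $G_{\Phi,w}$ are uniformly bounded, so their sum is bounded by Proposition \ref{pr:dec} (iii). Thus \eqref{eq:fund} holds with $G_Y\in L^{p_Y'}$, and the same is true for each $X^\sigma$. With these functions, the proof of Proposition \ref{pr:upper} gives kernels $K_Y(v,\cdot)$ bounded in $L^{p_Y'}(Z)$, uniformly in $v$. H\"older's inequality gives \eqref{eq:Lp}.

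Conversely, assume \eqref{eq:Lp}. Then $\CF$ is complete by Corollary \ref{co:RS}. Fix a regular point $v\in Z$. By the Hahn--Banach theorem, $\mu_v=\sum_Y\partial_YK_Y$ with $K_Y\in L^{p_Y'}(Z)$. For $|w|$ large, \eqref{eq:test} then gives
$$c\leq C\sum_{Y\in\CF_\Phi}2^{w(Y)-|w|/p_Y}\,\|K_Y\|_{L^{p_Y'}(Q_w)} .$$
Suppose that a flag $\Phi$ has neither property. Let $w\neq0$ violate (A), and let $w'$ violate (B). Apply the inequality to the weight $jw+lw'$. The terms with $p_Y=1$ are at most $C2^{-l(|w'|-w'(Y))}$, so they are small for $l$ large, uniformly in $j$. For fixed $l$, the terms with $p_Y>1$ tend to $0$ as $j\to\infty$: the power of $2$ stays bounded, the volume of $Q_{jw+lw'}$ tends to $0$, and $p_Y'<\infty$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $\CF$ be complete, and let all the $p_Y$ be equal to $p\in[1,\infty)$. Then \eqref{eq:Lp} holds if and only if $p\theta>1$ or $p=\theta=1$. In this case, for $p\leq q\leq\infty$,
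$$\|B(X)*_df-B(X)*_cf\|_{L^q(V)}\leq C\sum_{Y\in\CF}\|\partial_Yf\|_{L^p(V)} .$$
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{th:Lp} with equal exponents. The second follows from \eqref{eq:Lp} and Young's inequality, applied to $\mathbf 1_Z*|\partial_Yf|^p$.
\end{proof}

For the cocircuits of a tensor product Box Spline (Example \ref{ex:theta}), the condition reads $\sum_i1/k_i<p$ or $\sum_i1/k_i=p=1$. This is the classical range of the anisotropic Sobolev embedding into bounded functions \cite{BIN}.

\begin{remark}
Let $\CF$ be complete, with $0<\theta<1$, and let $p=1/\theta$. The dual of the Lorentz space $L^{p,1}(Z)$ is normed by $\sup_tt^{-\theta}M_t(K)$. So, by Theorem \ref{th:main} and the Hahn--Banach theorem, \eqref{eq:Lp} holds at this critical exponent with the norms of $L^{p,1}$ if and only if $\kappa=1$. It fails for the last sequence of Example \ref{ex:theta}.
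\end{remark}

\begin{thebibliography}{99}

\bibitem{BD} M. Be\'ska and K. Dziedziul, \emph{Box-splines orthogonal projections}, arXiv:1812.01700.

\bibitem{BIN} O. V. Besov, V. P. Il'in and S. M. Nikol'skii, \emph{Integral representations of functions and imbedding theorems}, Halsted Press, New York, 1978.

\bibitem{BH} C. de Boor and K. H\"ollig, \emph{B-splines from parallelepipeds}, J. Analyse Math. \textbf{42} (1982/83), 99--115.

\bibitem{BV} A. Boysal and M. Vergne, \emph{Multiple Bernoulli series, an Euler-MacLaurin formula, and wall crossings}, arXiv:1008.0263.

\bibitem{DM} W. Dahmen and C. A. Micchelli, \emph{Translates of multivariate splines}, Linear Algebra Appl. \textbf{52/53} (1983), 217--234.

\bibitem{DS} T. Dupont and R. Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp. \textbf{34} (1980), 441--463.

\bibitem{RS} A. Ron and N. Sivakumar, \emph{The approximation order of box spline spaces}, Proc. Amer. Math. Soc. \textbf{117} (1993), 473--482.

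\bibitem{Ry} V. S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem{V} M. Vergne, \emph{A remark on the convolution with the box spline}, Ann. of Math. (2) \textbf{174} (2011), 607--618.

\end{thebibliography}

\end{document}
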